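\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\db{\overline{\partial}}

\title{Holomorphic Discs in the Complement of\\
Symplectic Hypersurfaces: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mohnke's theorem on holomorphic discs with
Lagrangian boundary in the complement of a complex hypersurface. The
disc comes from one explicit equation in which the hypersurface does not
appear. It therefore avoids all hypersurfaces allowed by the theorem at
once, and it satisfies a sharp area bound.
\end{abstract}

\section{Introduction and Main Results}

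Give $\CC^n$ the symplectic form $\omega_0=d\theta$, where
$\theta=\sum x_j\,dy_j$. By a theorem of Gromov \cite{Gromov}, every
closed embedded Lagrangian $L\subset\CC^n$ bounds a nonconstant
holomorphic disc, and so carries a loop on which $\theta$ has positive
integral. Mohnke \cite{Mohnke} adapted Gromov's construction to a complex
hypersurface disjoint from $L$ and obtained a disc in its complement. We
show that no adaptation is needed: a disc that bubbles off from the
simplest of Gromov's equations misses the hypersurface automatically.

All data are smooth. Submanifolds are embedded, without boundary, and
closed as subsets. A {\em complex hypersurface} in an almost complex
manifold $(M,J)$ is a submanifold of real codimension two with
$J$-invariant tangent spaces. The conditions at infinity are those of
\cite{ALP,Mohnke}.

\begin{definition}\label{gb}
A symplectic manifold $(M,\omega)$ with an almost complex structure $J$
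and a complete metric is {\em geometrically bounded (g.b.)} if, for some
$C>0$, the sectional curvature is at most $C$, the injectivity radius is
at least $1/C$, and
$$
|\omega(Y,Y')|\le C|Y||Y'|,\qquad |Y|^2\le C\,\omega(Y,JY)
$$
for all tangent vectors. A submanifold $L$ is {\em g.b.} if, for some
$C>0$, its second fundamental form has norm at most $C$, and its intrinsic
distance satisfies $d_L\le Cd_M$ on pairs of points with $d_M\le 1/C$.
\end{definition}

The two displayed inequalities are automatic when $J$ is compatible with
$\omega$ and the metric is $\omega(\cdot,J\cdot)$. We first state what the
argument gives in Euclidean space.

\begin{theorem}\label{lagrange}
Let $L\subset\CC^n$, $n\ge2$, be a closed Lagrangian whose orthogonal
projection to a complex line $\ell$ lies in a disc of radius $R$. Then
there is a loop $\gamma$ in $L$ with $0<\int_\gamma\theta\le\pi R^2$ that
has linking number zero with every complex affine hyperplane parallel to
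$\ell$ and disjoint from $L$. In particular, a closed Lagrangian that links
some complex hyperplane nontrivially has $b_1(L)\ge2$.
\end{theorem}

\begin{remark}
The last assertion is due to Mohnke, who used it to exclude Lagrangian
Klein bottles linking a plane in $\CC^2$. Lagrangian Klein bottles in
$\CC^2$ have since been excluded altogether
\cite{Shevchishin,Nemirovski}. Without hyperplanes, the bound $\pi R^2$
is due to Sikorav; see \cite{ALP}. Product tori show that it is sharp.
\end{remark}

Here is the main result.

\begin{theorem}\label{main}
Let $(M^{2n},\omega,J)$ be g.b., and let $L\subset M\times\CC$ be a
nonempty g.b.\ Lagrangian contained in $M\times\{|w|\le R\}$. Let
$\Sigma\subset M$ be a complex hypersurface such that $\Sigma\times\CC$
is disjoint from $L$ and every nonconstant holomorphic sphere in $M$ has
positive intersection index with $\Sigma$. Then $L$ bounds a nonconstant
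holomorphic disc in $(M\setminus\Sigma)\times\CC$.

The disc can be chosen independently of $\Sigma$ and with symplectic
area at most $\pi R^2$.
\end{theorem}

The first assertion contains the main theorem of \cite{Mohnke}. That
theorem also assumes that $J$ is compatible with $\omega$ and that
$\Sigma$ is g.b. One cannot simply apply Gromov's theorem to
$M\setminus\Sigma$, since such complements are in general not
geometrically bounded \cite{Groman}.

The only earlier proof of the general statement that we know is Mohnke's.
It uses the Banach space of all inhomogeneous terms whose $M$-component
vanishes near $\Sigma$. Unique continuation from the boundary shows that
this restricted class still makes the universal moduli space a manifold.
The index formula and the Sard--Smale theorem then provide a generic path
of equations along which bubbling occurs. The $M$-component of the
limiting solution is known to be holomorphic only near $\Sigma$, so it
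needs its own intersection argument. Finally, positivity of intersections
is derived from a second order differential inequality, as in \cite{MW}.

We dispense with these steps. For maps $(v,w)$ from the disc to
$M\times\CC$ we study only
\begin{equation}\label{eq}
\db v=0,\qquad \db w=t,
\end{equation}
where $t\ge0$ is a constant. Bubbling requires the solution set to be
noncompact, but does not require it to be a manifold. Noncompactness
follows, by contradiction, from the finite-dimensional Sard theorem. No
limit of perturbed solutions is ever taken, so the perturbation used in
that step need not respect $\Sigma$ or satisfy any estimate. All components
of the limit then project to holomorphic curves in $M$, and $\Sigma$ enters
only in a final count of intersections. That count is Mohnke's, while
equation (\ref{eq}) and the passage to graphs are Gromov's.

\medskip
{\em Proof of Theorem~\ref{lagrange}.} After a translation, apply
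Theorem~\ref{main} to $\CC^n=\ell^\perp\times\ell$, which contains no
nonconstant holomorphic spheres. Let $\gamma$ be the boundary of the disc.
The disc misses all the hyperplanes in question, and its area is
$\int_\gamma\theta$. If $L$ links a hyperplane $H$, choose $\ell$ parallel
to $H$. The nonzero class $\mathrm{lk}(H,\cdot)\in H^1(L;\RR)$ vanishes on
$\gamma$ and $[\theta|_L]$ does not, so the two are linearly independent.
$\Box$

\section{Proof of Theorem~\ref{main}}

Let $\Delta$ be the closed unit disc, with coordinate $z=x+iy$, and write
$\db=\frac12(\partial_x+J\partial_y)$. Area means symplectic area. We quote
three foundational facts. All three also underlie the proof in
\cite{Mohnke}, and none involves a hypersurface or asserts the existence of
a disc. Let $(X,\Omega,J_t)$ be g.b., with fixed metric and constant, for a
smooth family $J_t$ parametrized by an open interval. Let $\Lambda\subset X$
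be a g.b.\ Lagrangian. Discs are understood to have boundary on $\Lambda$.

\begin{itemize}
\item[(A)] {\em Ellipticity} \cite[Theorems B.4.1 and C.1.10]{MS}.
Holomorphic discs of class $W^{3,2}$ are smooth up to the boundary. A
smooth real linear Cauchy--Riemann operator over $\Delta$ with totally real
boundary condition is Fredholm from $W^{3,2}$ to $W^{2,2}$.

\item[(B)] {\em Monotonicity}
\cite[Propositions 4.3.1 and 4.7.2]{Sikorav}. There are $r,c>0$,
independent of $t$, such that a nonconstant $J_t$-holomorphic disc has area
at least $c$ in the $r$-ball about each of its points. Hence discs of
bounded area through a fixed point stay in a compact
set.\footnote{Sikorav requires $\Lambda\cap B(q,r)$ to be contractible for
$q\in\Lambda$ and uniformly small $r$. This follows from
Definition~\ref{gb}. By Hessian comparison and the bound on the second
fundamental form, $d_X(q,\cdot)^2|_\Lambda$ is strictly convex in a ball of
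uniform radius. The distance condition places $\Lambda\cap B(q,r)$ in the
component of $q$, so the negative gradient flow contracts it to $q$.}

\item[(C)] {\em Gromov compactness} \cite[Theorem 1.1]{FZ}. Let
$t^\nu\to t$, and let $f^\nu$ be $J_{t^\nu}$-holomorphic discs of bounded
area in a compact set. Then a subsequence converges to a stable
$J_t$-holomorphic map. Its nonconstant components are finitely many discs
and spheres with connected union, and their classes add up to
$[f^\nu]\in H_2(X,\Lambda)$ for large $\nu$. If they consist of a single
disc $f_0$, then $f^\nu\circ\varphi^\nu\to f_0$ in $C^\infty(\Delta)$ for
some automorphisms $\varphi^\nu$ of $\Delta$.\footnote{The cited theorem is
stated for a fixed structure. Apply it to the discs $(f^\nu,t^\nu)$ in
$X\times\CC$, with boundary on $\Lambda\times\RR$, and to the structure
$J_{\mathrm{Re}\,\tau}\oplus i$, where the last coordinate $\tau$ is near
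$t$.}
\end{itemize}

{\em The solutions and their graphs.} Fix $p\in L$. Let $\mathcal F$ be the
Hilbert manifold of $W^{3,2}$-maps
$$
u=(v,w):(\Delta,\partial\Delta,1)\longrightarrow(M\times\CC,L,p)
$$
with $[u]=0$ in $H_2(M\times\CC,L)$, and put
$$
\mathcal M=\{(t,u)\in[0,\infty)\times\mathcal F\mid \db v=0,\ \db w=t\}.
$$
For $(t,u)\in\mathcal M$, Stokes' theorem gives
$2\pi i\,t=\int_{\partial\Delta}w\,dz$. Hence $t\le R$.

On $X=M\times\CC\times\CC$, with the product metric and last two
coordinates $(w,\zeta)$, set
$$
\Omega=\omega\oplus\omega_0\oplus(R^2+1)\omega_0,\qquad
\Lambda=L\times S^1.
$$
Let $J_t$ be the product of $J$ with the linear complex structure on
$\CC\times\CC$ whose holomorphic coordinates are $w-t\bar\zeta$ and
$\zeta$. For a tangent vector $Y=(\xi,\alpha,\beta)$ we have
$J_tY=(J\xi,\,i\alpha-2it\bar\beta,\,i\beta)$, and so
\begin{equation}\label{tame}
\Omega(Y,J_tY)=\omega(\xi,J\xi)+|\alpha-t\bar\beta|^2+(R^2+1-t^2)|\beta|^2.
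\end{equation}
Thus (A)--(C) apply for $t$ in a neighbourhood of $[0,R]$. For
$(t,u)\in\mathcal M$, the graph $f(z)=(u(z),z)$ is a $J_t$-holomorphic disc
through $(p,1)$, with boundary on $\Lambda$ and area $\pi(R^2+1)$. By (A)
and (B), these graphs are smooth and lie in one compact set.

\begin{proposition}\label{noncompact}
$\mathcal M$ is not compact.
\end{proposition}

{\em Proof.} The set $\mathcal M$ is the zero set of
$s(t,u)=\db u-(0,t)$, a smooth family of sections of the Hilbert bundle
$\mathcal E\to\mathcal F$ with fibres
$W^{2,2}(\Delta,u^*T(M\times\CC))$. At each zero, the linearization
$D_{(t,u)}$ in $u$ is Fredholm by (A), since the constraint $u(1)=p$ has
finite codimension.

A solution with $t=0$ is holomorphic and has area zero, so it is the
constant $p$. In a real basis of $T_pL$, the operator $D_{(0,p)}$ is the
ordinary $\db$ on maps $\Delta\to\CC^{n+1}$ that are real on
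$\partial\Delta$ and vanish at $1$. It is injective, because a holomorphic
function with real boundary values is constant. It is also onto: solve
$\db\xi=\eta$ without boundary condition, then subtract the holomorphic map
with the same imaginary part on $\partial\Delta$ and the same value at $1$.

Suppose that $\mathcal M$ is compact. Then there are smooth sections
$e_1,\dots,e_N$ of $\mathcal E$ whose values span the cokernel of
$D_{(t,u)}$ at every point of $\mathcal M$. Indeed, at any one point
finitely many suffice, and the spanning condition is open. For
$a\in\RR^N$ and $t\ge0$ put
$$
S(a,t,u)=s(t,u)+t\sum_{j=1}^N a_je_j(u).
$$
Let $W$ be the set of zeros of $S$ at which the linearization in $(a,u)$ is
onto. It contains $\{0\}\times\mathcal M$, by the choice of the $e_j$ when
$t>0$ and by the preceding paragraph when $t=0$. By the implicit function
theorem, $W$ is a manifold with boundary
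$$
W\cap\{t=0\}=\RR^N\times\{(0,p)\},
$$
and $(a,t)$ are coordinates near each boundary point. So the component
$W_0$ containing the boundary has dimension $N+1$.

The set $W_0\cap\{a=0\}$ is closed in $\{0\}\times\mathcal M$, hence
compact. Let $V$ be a relatively compact open neighbourhood of it in $W_0$.
On the compact set $\overline V\setminus V$ the function $a$ has no zero.
Therefore, for all small $b\in\RR^N$, the fibre $V\cap\{a=b\}$ is compact
and contains $(b,0,p)$. By Sard's theorem we may take $b$ to be a regular
value of $a|_V$. The fibre is then a compact one-manifold with exactly one
boundary point, which is impossible. $\Box$

\medskip
{\em The bubble.} Choose $(t^\nu,u^\nu)\in\mathcal M$ without a convergent
subsequence. We may assume that $t^\nu\to t\le R$ and that the graphs
$f^\nu$ converge as in (C). Let $f_j=(v_j,w_j,\zeta_j)$, $0\le j\le m$, be
the nonconstant components of the limit. By the definition of $J_t$, the
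maps $v_j$, $w_j-t\bar\zeta_j$ and $\zeta_j$ are all holomorphic.

On a sphere $\zeta_j$ is constant. On a disc it maps the boundary to $S^1$,
so it is constant or a finite Blaschke product of positive degree. These
degrees add up to $1$. Hence, after renumbering, $\zeta_0$ is an
automorphism of $\Delta$ and all other $\zeta_j$ are constant. For $j\ge1$
it follows that $u_j=(v_j,w_j)$ is a nonconstant holomorphic curve in
$M\times\CC$, either a sphere or a disc with boundary on $L$.

If $m=0$, then $f^\nu\circ\varphi^\nu\to f_0$ smoothly. The last coordinate
gives $\varphi^\nu\to\zeta_0$, so $u^\nu$ converges smoothly to
$(v_0,w_0)\circ\zeta_0^{-1}$, contrary to the choice of the sequence. Thus
$m\ge1$. By (\ref{tame}), the area of $f_0$ is at least
$\int_\Delta\zeta_0^*\omega_0=\pi$. The total area is $\pi(R^2+1)$, so $u_1$
has area at most $\pi R^2$.

\medskip
{\em The hypersurface.} So far $\Sigma$ has played no role. It is closed in
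$M$ and cooriented by $J$, so the intersection index with it is a
homomorphism $H_2(M,M\setminus\Sigma)\to\ZZ$. The projection $X\to M$ takes
$\Lambda$ into $M\setminus\Sigma$, and it takes $[f^\nu]$ to zero because
$[u^\nu]=0$. Hence
\begin{equation}\label{sum}
v_0\cdot\Sigma+v_1\cdot\Sigma+\dots+v_m\cdot\Sigma=0.
\end{equation}
Each disc contributes a nonnegative term, by Lemma~\ref{intersection}
below. On a sphere $w_j$ is constant, so $v_j$ is nonconstant and
contributes a positive term by hypothesis. Therefore there are no spheres
and all terms vanish. In particular $u_1$ is a disc, and by the same lemma
it misses $\Sigma\times\CC$. $\Box$

\begin{remark}
The hypothesis on spheres can be weakened. It is enough that every
nonconstant holomorphic sphere meets $\Sigma$, and that those contained in
$\Sigma$ have nonnegative index. The terms of (\ref{sum}) are again
nonnegative, hence zero, so each $v_j$ either misses $\Sigma$ or lies in
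it. Their union is connected and $v_0$ misses $\Sigma$. Thus all of them
miss $\Sigma$, and none is a sphere.
\end{remark}

It remains to prove the lemma, which reduces to the argument principle in
one variable.

\begin{lemma}\label{intersection}
Let $\Sigma$ be a complex hypersurface in an almost complex manifold
$(M,J)$. Let $v$ be a holomorphic disc with boundary in
$M\setminus\Sigma$, or a holomorphic sphere not contained in $\Sigma$. Then
$v\cdot\Sigma\ge0$, with equality only if $v$ misses $\Sigma$.
\end{lemma}

{\em Proof.} Suppose $v(z_0)\in\Sigma$. Take a tubular neighbourhood and a
local trivialization of the complex line bundle $TM|_\Sigma/T\Sigma$. Near
$v(z_0)$ they give a submersion $\phi$ to $\CC$, with zero set $\Sigma$,
whose differential is complex linear at the points of $\Sigma$. The form
$d\phi+i\,d\phi\circ J$ vanishes at those points, so its norm is locally at
most a constant times $|\phi|$. On a small disc about $z_0$, the function
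$g=\phi\circ v$ therefore satisfies
$$
\db g=\tfrac12(d\phi+i\,d\phi\circ J)(\partial_xv)=\kappa g
$$
with $\kappa$ bounded and measurable. Extend $\kappa$ by zero and put
$\sigma=\kappa*\frac1{\pi z}$. Then $\sigma$ is continuous and
$\db\sigma=\kappa$ weakly. Mollifying $\sigma$ shows that
$\db(e^{-\sigma}g)=0$ weakly. Thus $g=e^\sigma h$ with $h$ holomorphic.

Consequently, either $g$ vanishes identically near $z_0$, or $z_0$ is an
isolated zero. In the second case the local intersection index is the
winding number of $g$ around $z_0$. This equals the order of the zero of
$h$, so it is positive. The dichotomy also shows that the interior of
$v^{-1}(\Sigma)$ is closed. That interior is then empty, since the domain
is connected and is not mapped into $\Sigma$. So the compact set
$v^{-1}(\Sigma)$ is finite, and each of its points contributes positively.
$\Box$

\medskip
{\em Acknowledgements.} The proof of Proposition~\ref{noncompact} is the
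standard finite-dimensional reduction behind the mod $2$ degree of a
Fredholm section; compare \cite{CMS}. Related one-parameter arguments for
compact Lagrangians, without a hypersurface, appear in \cite{Oh} and
\cite[Section 9.2]{MS}. The factorization $g=e^\sigma h$ is the classical
similarity principle of Carleman, Bers and Vekua. The idea of using it for
Lemma~\ref{intersection} is Sikorav's, as reported in \cite{Mohnke}.

\end{document}
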